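\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp selftrapping threshold for the discrete nonlinear Schr\"{o}dinger equation in small world networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the discrete nonlinear Schr\"{o}dinger (DNLS) equation on a ring of $N$ sites to which a fraction $p$ of all distant bonds is added at random. For $Np(1-p)\gg\ln N$ we prove that selftrapping is controlled by $g=|\chi|/\sqrt{Np(1-p)}$, where $\chi$ is the nonlinearity. The largest long time average of the peak occupation, taken over all solutions, is found exactly for large $N$. It vanishes for $g<3\sqrt3/2$, while above this value it is the largest root of $g^2P^2(1-P)=1$. The result holds for both signs of $\chi$ and for unbounded averaging times. An excitation placed on one site escapes for $g<2.83$ and is selftrapped for $g>3.68$, either for all times or for exponentially long times depending on the sign of $\chi$. This establishes the reentrant localization transition seen in simulations and gives the boundaries of the delocalized window in closed form.
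\end{abstract}

\maketitle

\section{Introduction}

This work concerns the competition between nonlinear localization and the transport provided by random long range bonds. The nonlinearity is that of the DNLS equation, which describes polarons, coupled waveguides and condensates in optical lattices~\cite{ELS}. The lattice is a Newman-Watts network~\cite{NW}, i.e.\ a ring of $N$ sites with $B$ additional bonds chosen uniformly among the $B_{max}=N(N-3)/2$ distant pairs. In dimensionless form the equation reads
\begin{equation}
i\frac{d\psi_x}{d\tau}=\sum_y M_{xy}\psi_y-\chi|\psi_x|^2\psi_x ,
\label{dnls}
\end{equation}
where $M$ is the adjacency matrix. The total probability is conserved, and all solutions are normalized to $\sum_x|\psi_x|^2=1$.

Perakis and Tsironis~\cite{PT} integrated Eq.~(\ref{dnls}) for $N=100$, starting from a single site and recording its time averaged occupation. They found that distant bonds raise the selftrapping threshold and that the transition is reentrant: at fixed $\chi$ the excitation is localized for small $B$, delocalized for intermediate $B$, and localized again near $B_{max}$. Analytical results are available at the two ends of this range. The fully connected lattice was solved in Ref.~\cite{GPT}. For rings and chains, where selftrapping had long been known numerically~\cite{MT}, Shi and Wong~\cite{SW} recently gave a proof based on energy conservation. Their estimate involves the norm of the adjacency matrix, so on a dense network it requires a nonlinearity of the order of the mean degree. It does not address delocalization.

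A second line of work deals with one nonlinear impurity in an infinite linear lattice. Molina~\cite{Mol} showed that an impurity at the end of a chain with unit hopping has stationary bound states only when its strength is at least $3\sqrt3/2$. Bustamante and Molina~\cite{BM} treated several lattices, including the Bethe lattice of large connectivity. They observed numerically that a completely nonlinear lattice selftraps almost like a single impurity, and that the dynamical threshold exceeds the stationary one. Stationary states alone, however, say nothing about other solutions. Moreover, a finite network has no infinity to which probability can escape, so the decay estimates known for infinite lattices~\cite{SK} do not apply to its long time averages.

Here we control all solutions of the completely nonlinear finite network. The relevant parameters are
\begin{equation}
p=\frac{B}{B_{max}},\quad \sigma=\sqrt{Np(1-p)},\quad \Lambda=\frac{Np}{\sigma},\quad g=\frac{|\chi|}{\sigma}.
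\end{equation}
We let $N\to\infty$ at fixed $g$, assuming only that
\begin{equation}
\sigma^2/\ln N\to\infty .
\label{regime}
\end{equation}
Thus $p$ may tend to $0$ or to $1$, and $\Lambda\ge\sigma$ diverges. We set $t=\sigma\tau$ and $s=\mathrm{sign}\,\chi$ (with $s=1$ for $\chi=0$), and we replace $\psi$ by its complex conjugate when $s=-1$. Equation~(\ref{dnls}) becomes
\begin{equation}
i\dot\psi=A\psi-g|\psi|^2\psi,\qquad A=sM/\sigma .
\label{scaled}
\end{equation}
The quantities of interest are averages $\langle\cdot\rangle_J$ of site occupations over time intervals $J$. We say that a statement holds for typical networks if its probability tends to one as $N\to\infty$. Since occupations are bounded, such statements carry over to the realization averages used in Ref.~\cite{PT}.

\section{Selftrapping in a random lattice}

Let $g_c=3\sqrt3/2\simeq2.598$. We define $P_*(g)=0$ for $g<g_c$, while for $g>g_c$ we let $P_*(g)>2/3$ be the largest root of
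\begin{equation}
g^2P^2(1-P)=1 .
\label{pstar}
\end{equation}

\emph{Result 1.} Fix $g\ne g_c$ and $\eta>0$. There is a time $T_0(g,\eta)$ such that the following holds for typical networks and either sign of $\chi$.

(a) Every solution of Eq.~(\ref{scaled}) satisfies
\begin{equation}
\big\langle\max_x|\psi_x|^2\big\rangle_J\le P_*(g)+\eta
\end{equation}
on every interval $J$ of length at least $T_0$.

(b) If $g>g_c$, then for every site $x$ there is a stationary solution with $|\psi_x|^2\ge P_*(g)-\eta$.

The length of $J$ has no upper limit, so the infinite time average may be taken before $N\to\infty$. The largest possible value of this average therefore converges to $P_*(g)$, which jumps from $0$ to $2/3$ at $g_c$. Since $\sum_x|\psi_x|^4\le\max_x|\psi_x|^2$, the averaged inverse participation ratio of every solution vanishes below $g_c$. Equation~(\ref{pstar}) is the bound state condition of the surface impurity~\cite{Mol}. What is new is that it governs the random network, and that no time dependent solution can exceed it on average.

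To prove Result 1 we first examine the linear lattice and then reduce the motion around each site to an impurity problem. We write $(\cdot,\cdot)$ for the scalar product and $\delta_x$ for the state localized at $x$. The symbol $o(1)$ denotes a quantity that tends to zero for typical networks, uniformly in the site, the solution and the time. It may depend on $g$ and on auxiliary parameters that are held fixed as $N\to\infty$.

\subsection{Linear lattice}

Let $v=N^{-1/2}(1,\dots,1)^T$ be the uniform state and write
\begin{equation}
A=W+s\Lambda vv^T .
\label{split}
\end{equation}
Let $d\nu=(2\pi)^{-1}\sqrt{4-\lambda^2}\,d\lambda$ be the semicircle law on $[-2,2]$. We need two properties of $W$. For every fixed $f$ continuous on a neighborhood of $[-2,2]$,
\begin{gather}
\|W\|\le2+o(1),\label{norm}\\
(f(W)z)_x=z_x\int f\,d\nu+o(1),\label{iso}
\end{gather}
where $z$ is any of the vectors $\delta_1,\dots,\delta_N,v$. These are facts of a standard type in random matrix theory, and we derive them in the form required.

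Suppose first that the distant bonds are present independently with probability $p$. Their most likely number is $B$, which thus occurs with probability at least $N^{-2}$. Any statement whose failure probability is smaller than every power of $1/N$ therefore holds also at fixed $B$.

Let $C$ be the adjacency matrix of the ring. Then
\begin{equation}
W=X+s[(1-p)C-p]/\sigma ,
\label{WX}
\end{equation}
where the last term has norm at most $2/\sigma$. The symmetric matrix $X$ vanishes on the diagonal and on the ring. Its other entries are independent and centered, have variance $1/N$, and range over intervals of length $1/\sigma$. It suffices to prove Eqs.~(\ref{norm}) and (\ref{iso}) for $X$.

We use the following theorem (Ref.~\cite{LHY}, Remark 4.12). If a symmetric $N\times N$ matrix has independent centered entries bounded by $\sigma_*$, and the variances in each row sum to at most $\sigma_0^2$, then for $0<\epsilon\le1$ and $u\ge0$
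\begin{equation}
\mathrm{Prob}\big[\|X\|\ge2(1+\epsilon)\sigma_0+u\big]\le Ne^{-c\epsilon u^2/\sigma_*^2},
\label{lhy}
\end{equation}
with a universal $c>0$. Taking $\sigma_0=1$ and $\sigma_*=1/\sigma$, and using Eq.~(\ref{regime}), we obtain Eq.~(\ref{norm}).

Next, fix $x$ and write $X=X'+\delta_x\xi^T+\xi\delta_x^T$, where $\xi=X\delta_x$ is independent of $X'$. We condition on $X'$, for which we may assume $\|X'\|\le3$. Hoeffding's inequality gives $(\xi,X'^jz)=o(1)$ for each of the vectors $z$ above.

For a fixed matrix $Y\ge0$ of bounded norm, $\|Y^{1/2}\xi\|$ is a convex Lipschitz function of $\xi$. By Talagrand's inequality~\cite{Tal}, it deviates from its median by more than $\epsilon$ with probability at most $4e^{-c\epsilon^2\sigma^2/\|Y\|}$. Its mean square is $N^{-1}\mathrm{Tr}\,Y+O(1/N)$. Splitting $X'^j$ into positive and negative parts, and noting that $X^j-X'^j$ has bounded rank and norm, we find
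\begin{equation}
(\xi,X'^j\xi)=N^{-1}\mathrm{Tr}\,X^j+o(1).
\label{quad}
\end{equation}
All failure probabilities are small enough for these estimates to hold for every $x$ and $z$ at once.

Now insert the decomposition of $X$ into $X^k-X'^k=\sum_{j<k}X^j(X-X')X'^{k-1-j}$. For any vector $z$ this yields
\begin{equation}
(X^kz)_x=(X^k)_{xx}z_x+\sum_{j=0}^{k-1}(X^j)_{xx}(\xi,X'^{k-1-j}z).
\label{walk}
\end{equation}
The choice $z=\xi$, with $k-1$ in place of $k$, gives
\[
(X^k)_{xx}=\sum_{j=0}^{k-2}(X^j)_{xx}(\xi,X'^{k-2-j}\xi).
\]
By Eq.~(\ref{quad}) and induction, $(X^k)_{xx}=\nu_k+o(1)$, where $\nu_0=1$, $\nu_1=0$ and $\nu_k=\sum_{j=0}^{k-2}\nu_j\nu_{k-2-j}$. These are the moments of $\nu$. Equation~(\ref{walk}) then proves Eq.~(\ref{iso}) for polynomials, and uniform approximation extends it to continuous $f$.

In particular, let $E=r+1/r$ and $G_0=(W+E)^{-1}$. Uniformly for $r$ in compact subsets of $(0,1)$,
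\begin{equation}
(G_0)_{xy}=r\delta_{xy}+o(1),\quad (G_0^2)_{xx}=\frac{r^2}{1-r^2}+o(1),
\label{green}
\end{equation}
and $(G_0v)_x=o(1)$.

\subsection{Impurity limit}

We now attach a chain to each site, as in the recursion method~\cite{HHK}. Define polynomials by $f_k(-2\cos\vartheta)=\sin[(k+1)\vartheta]/\sin\vartheta$. They are orthonormal with respect to $\nu$ and satisfy $-\lambda f_k=f_{k+1}+f_{k-1}$, with $f_0=1$ and $f_{-1}=0$. We set
\begin{equation}
u_k^x=(1-vv^T)f_k(W)\delta_x,\qquad b_k^x(t)=(u_k^x,\psi(t)).
\end{equation}
By Eq.~(\ref{iso}), the projection changes $f_k(W)\delta_x$ only by $o(1)$ in norm, and
\begin{gather}
(u_k^x,u_l^y)=\delta_{kl}\delta_{xy}+o(1),\label{gram}\\
\|u_k^x-\delta_{k0}\delta_x\|_\infty=o(1).\label{flat}
\end{gather}
Since $u_k^x$ is orthogonal to $v$, the large term in Eq.~(\ref{split}) drops out. Hence $Au_k^x=-u_{k+1}^x-u_{k-1}^x+o(1)$, with $u_{-1}^x=0$.

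Equation~(\ref{flat}) and the bound $\sum_y|\psi_y|^3\le1$ show that
\[
(u_k^x,|\psi|^2\psi)=\delta_{k0}|\psi_x|^2\psi_x+o(1).
\]
Furthermore, $b_0^x=\psi_x+O(N^{-1/2})$. Dropping the label $x$, we conclude that for each fixed $k\ge0$
\begin{equation}
\dot b_k=i(b_{k+1}+b_{k-1})+o(1),\qquad b_{-1}\equiv g|b_0|^2b_0 .
\label{chain}
\end{equation}
This is the equation of a nonlinear impurity at the end of a chain. We stress that the error is in the equation, not in its solution. It is small at all times, whatever the excitation does elsewhere in the network.

\subsection{Bound on the time average}

The argument is a lattice version of the virial method of Morawetz~\cite{Mor}. For a square summable sequence $c=(c_0,c_1,\dots)$ we put $c_{-1}=g|c_0|^2c_0$ and
\begin{equation}
Q(c)=\sum_{k\ge0}\big(|c_k|^2-\mathrm{Re}\,\bar c_{k-1}c_{k+1}\big).
\end{equation}
We show that $Q$ averages to almost zero along any solution, whereas it is positive when the occupation exceeds $P_*$.

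Consider the currents $j_k=\mathrm{Im}\,\bar b_kb_{k+1}$ and the quantities $D_k=|b_k|^2-\mathrm{Re}\,\bar b_{k-1}b_{k+1}$. Equation~(\ref{chain}) gives
\begin{equation}
\frac{dj_k}{dt}=D_k-D_{k+1}+o(1),\qquad k\ge0 .
\label{current}
\end{equation}
Fix an integer $K\ge2$, and let $L=K^2$ and $m_x=\sum_{k=0}^{L+1}|b_k^x|^2$. By Eq.~(\ref{gram}),
\begin{equation}
\sum_{x\in S}m_x\le1+o(1)
\label{bessel}
\end{equation}
for any set $S$ containing a bounded number of sites.

Let $J=[t_0,t_0+T]$ and $\beta_x=m_x(t_0)+m_x(t_0+T)$. Since $\sum_{k<L}|j_k|\le m_x$, integration of Eq.~(\ref{current}) shows that any two of the averages $\langle D_0\rangle_J,\dots,\langle D_L\rangle_J$ differ by at most $\beta_x/T+o(1)$. On the other hand, $\sum_{k=1}^L|D_k|\le2m_x$. It follows that
\begin{equation}
|\langle D_k\rangle_J|\le\frac{2\langle m_x\rangle_J}{K^2}+\frac{\beta_x}{T}+o(1),\quad 0\le k\le L .
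\end{equation}
We cut off the chain by setting $c_k=\theta_kb_k$, with $\theta_0=1$ and $\theta_k=\max[0,1-(k-1)/K]$ for $k\ge1$. Then $c_k=b_k$ for $k=-1,0,1$, and
\[
Q(c)=\sum_{k=0}^K\theta_k^2D_k+\sum_{k=1}^K(\theta_k^2-\theta_{k-1}\theta_{k+1})\,\mathrm{Re}\,\bar b_{k-1}b_{k+1}.
\]
The second sum is at most $2m_x/K$ in modulus. Therefore
\begin{equation}
\langle Q(c)\rangle_J\le\frac{5\langle m_x\rangle_J}{K}+\frac{(K+1)\beta_x}{T}+o(1).
\label{virial}
\end{equation}

For the lower bound, let $m=\sum_{k\ge0}|c_k|^2>0$ and $y=|c_0|^2/m$. We introduce the polynomial
\begin{equation}
\varphi_g(y)=y-g^2y^3(1-y).
\end{equation}
The sequences $(c_{k-1})_{k\ge0}$ and $(c_{k+1})_{k\ge0}$ have squared norms $m(1+g^2m^2y^3)$ and $m(1-y)$. The Cauchy-Schwarz inequality thus gives
\begin{equation}
Q(c)\ge m-m\sqrt{1-\varphi_{gm}(y)}\ge\frac m2\,\varphi_{gm}(y).
\label{cs}
\end{equation}

There is a constant $\kappa(g)>0$ such that
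\begin{equation}
\varphi_g(y)\ge\kappa\,(y-P_*),\qquad0\le y\le1 .
\label{tangent}
\end{equation}
For $g<g_c$ this holds with $\kappa=1-g^2/g_c^2$, because $y^2(1-y)\le4/27$. For $g>g_c$ we have $\varphi_g(P_*)=0$, and we take
\[
\kappa=\varphi_g'(P_*)=\frac{3P_*-2}{1-P_*}>0 .
\]
The polynomial is convex on $[1/2,1]$, where it lies above its tangent at $P_*$. It is concave on $[0,1/2]$, and Eq.~(\ref{tangent}) holds at both ends of that interval, hence throughout it.

Since $m\le m_x\le1+o(1)$, Eqs.~(\ref{cs}) and (\ref{tangent}) imply $2Q(c)\ge\kappa(|b_0|^2-P_*m_x)-o(1)$, a bound that is trivial for $m=0$. Combining it with Eq.~(\ref{virial}) we obtain
\begin{equation}
\begin{split}
\langle|b_0^x|^2\rangle_J\le{}&\Big(P_*+\frac{10}{\kappa K}\Big)\langle m_x\rangle_J\\
&+\frac{2(K+1)\beta_x}{\kappa T}+o(1).
\end{split}
\label{onesite}
\end{equation}

It remains to allow for a peak that moves from site to site. Fix $0<\delta<1$ and $T\ge1$, and let $S$ be the set of sites where $|b_0^x|$ reaches $\delta$ during $J$. By Eq.~(\ref{chain}), $|\dot b_0^x|\le g+2$. Each site of $S$ therefore has $|b_0^x|\ge\delta/2$ on a subinterval of $J$ of length $\delta/[2(g+2)]$. Since $\sum_x|b_0^x|^2=\|(1-vv^T)\psi\|^2\le1$, the set $S$ has at most $8(g+2)T/\delta^3$ elements. Summing Eq.~(\ref{onesite}) over $S$ and using Eq.~(\ref{bessel}), we find
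\[
\big\langle\max_x|\psi_x|^2\big\rangle_J\le P_*+\delta^2+\frac{10}{\kappa K}+\frac{4(K+1)}{\kappa T}+o(1).
\]
We choose $\delta$, then $K$, and then $T_0$, so that the three explicit corrections sum to less than $\eta/2$ for $T\ge T_0$. The last term is uniform for $T_0\le T\le2T_0$, and any longer interval can be divided into pieces of such length. This proves Result 1(a).

\subsection{Stationary states}

For $g>g_c$ we look for solutions $\psi=e^{iEt}\phi$ with $\phi$ real, so that $(A+E)\phi=g\phi^3$. With $E=r+1/r$ as before, the resolvent is
\begin{equation}
G=(A+E)^{-1}=G_0-\frac{G_0vv^TG_0}{(s\Lambda)^{-1}+(v,G_0v)} .
\end{equation}
The denominator is bounded away from zero for either sign $s$, since $\Lambda\to\infty$ and $(v,G_0v)\ge1/(E+3)$. Hence $G$ is bounded, $G\delta_x=G_0\delta_x+o(1)$, and Eq.~(\ref{green}) holds also for $G$.

We put $\phi=G(\alpha\delta_x+w)$ with $w_x=0$, and let $(\alpha,r)$ range over a compact subset of $(0,\infty)\times(0,1)$. The equations at the sites $y\ne x$ read $w_y=g\phi_y^3$. Choose a positive $\epsilon_N=o(1)$ that bounds all off-diagonal entries of $G$. For $\|w\|\le\epsilon_N$ we have $\|\phi\|=O(1)$ and $\max_{y\ne x}|\phi_y|=O(\epsilon_N)$. The map $w\mapsto(g\phi_y^3)_{y\ne x}$ thus has both size and Lipschitz constant $O(\epsilon_N^2)$ on this ball. It has a unique fixed point there, which is continuous in $(\alpha,r)$.

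The remaining conditions, $g\phi_x^3=\alpha$ and $\|\phi\|=1$, become
\begin{equation}
g\alpha^2r^3-1=o(1),\qquad\alpha^2r^2-(1-r^2)=o(1).
\end{equation}
The limiting system is solved by $r^2=1-P_*<1/3$ and $\alpha^2=P_*/r^2>2$. Its Jacobian determinant at this point is $2r(2-\alpha^2)/\alpha\ne0$. By Brouwer's theorem the solution persists, up to $o(1)$, under a continuous and uniformly small perturbation. Finally $\phi_x^2=\alpha^2r^2+o(1)=P_*+o(1)$, which proves Result 1(b).

\section{Localized initial condition}

We turn to the initial condition $\psi(0)=\delta_x$ used in Ref.~\cite{PT}. Two further constants appear,
\begin{equation}
g_1=\sqrt{13+6\sqrt3}-2\simeq2.837,\quad g_2=\frac{3\sqrt6}{2}\simeq3.674 .
\end{equation}
For $g>g_2$ we let $P_-(g)>1/3$ be the largest root of
\begin{equation}
g^2(1-P)(1+P)^2=16 .
\end{equation}

\emph{Result 2.} Fix $g$ and $\eta>0$. There are $T_0(g,\eta)$ and $c(g)>0$ such that the following holds for typical networks and every initial site $x$.

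(a) If $g<g_1$, then $\langle|\psi_x|^2\rangle_J\le\eta$ on every interval of length at least $T_0$. For $\chi>0$ and $g\ge g_c$ we require in addition that $J\subset[0,e^{c\Lambda}]$.

(b) If $g>g_2$, then $|\psi_x(t)|^2\ge P_-(g)-\eta$. This holds for all $t$ when $\chi>0$, and for $0\le t\le e^{c\Lambda}$ when $\chi<0$.

At fixed $p$ the time $e^{c\Lambda}$ is exponentially large in $\sqrt N$. On this time scale there is thus a range $g_c<g<g_1$ in which every site supports a breather and yet a single site excitation escapes. This is the ordering of thresholds observed numerically on regular lattices~\cite{BM}. Above $g_2$ the averaged occupation lies between $P_-$ and $P_*$, which behave as $1-4/g^2$ and $1-1/g^2$ for large $g$.

Both parts use the conserved energy $H=h+s\Lambda I$, where
\begin{equation}
h=(\psi,W\psi)-\frac g2\sum_y|\psi_y|^4,\qquad I=|(v,\psi)|^2 .
\end{equation}
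Since $A_{xx}=0$, the initial condition gives
\begin{equation}
h(\psi(t))=-g/2-s\Lambda I(t).
\label{energy}
\end{equation}
Part (a) needs $h\ge-g/2-o(1)$, and part (b) needs $h\le-g/2+o(1)$. The first inequality is automatic for $\chi<0$ and the second for $\chi>0$. In the other two cases we must show that the uniform mode takes up no energy.

\subsection{Freezing of the uniform mode}

We prove that
\begin{equation}
\Lambda I(t)=o(1)\quad\text{for }|t|\le e^{c\Lambda}.
\label{frozen}
\end{equation}
The method is averaging over one fast phase~\cite{Nei,BGG}. We give the estimates because their independence of $N$ is essential.

We complexify the $2N$ coordinates $\mathrm{Re}\,\psi_y$ and $\mathrm{Im}\,\psi_y$. Let $|F|_\rho$ be the supremum of $\|\nabla F\|$ on the complex Euclidean ball of radius $\rho$. Then $|h|_4\le\Gamma\equiv24+128g$. The Poisson bracket is normalized so that $\dot F=\{F,H\}$, and Cauchy's estimate gives $|\{F,Y\}|_{\rho-d}\le|F|_\rho|Y|_\rho/d$. The flow $R_\theta$ generated by $I$ is $2\pi$-periodic and preserves every ball.

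Suppose that the Hamiltonian has the form $s\Lambda I+Z+F$, with $\{Z,I\}=0$, $|Z|_\rho\le2\Gamma$ and $|F|_\rho\le\Gamma$. Let $\bar F$ be the average of $F\circ R_\theta$ over $\theta$, and let
\[
Y=\frac1{2\pi s\Lambda}\int_0^{2\pi}(\theta-\pi)\,F\circ R_\theta\,d\theta .
\]
Then $\{s\Lambda I,Y\}=\bar F-F$ and $|Y|_\rho\le2|F|_\rho/\Lambda$. We take $d=24\Gamma/\Lambda$. For $|u|\le1$ the flow $\Phi^u$ of $Y$ maps the ball of radius $\rho-2d$ into that of radius $\rho-d$, and its derivative has norm at most $e^{1/2}<2$. Composition with $\Phi^1$ turns the Hamiltonian into $s\Lambda I+(Z+\bar F)+F_+$, where
\[
F_+=\int_0^1\{Z+uF+(1-u)\bar F,Y\}\circ\Phi^u\,du .
\]
It follows that
\[
|F_+|_{\rho-2d}\le\frac{12\Gamma}{\Lambda d}|F|_\rho=\frac12|F|_\rho .
\]

Starting from $Z=0$, $F=h$ and $\rho=4$, we repeat this step $n=\lfloor\Lambda/(48\Gamma)\rfloor$ times. The radius stays at least $3$, and the bound on $Z$ is preserved because $|F|$ halves at each step. The resulting real canonical transformation and its inverse move points near the unit sphere by at most $2\Gamma/\Lambda$. In the new variables $|\dot I|\le2\Gamma\,2^{-n}$.

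The function $\sqrt I$ has Lipschitz constant one, and $I(0)=1/N$. In the original variables we therefore have, for $|t|\le2^{n/2}$,
\[
\sqrt{I(t)}\le N^{-1/2}+4\Gamma/\Lambda+\sqrt{2\Gamma}\,2^{-n/4}.
\]
Since $\Lambda/N=p/\sigma\to0$, Eq.~(\ref{frozen}) follows.

\subsection{Delocalized regime}

For $g<g_c$, Result 2(a) is contained in Result 1, so we may take $g>0$. For a sequence $c$ we write $P=|c_0|^2$, $\varepsilon=gP$ and
\[
\mu=\sum_{k\ge1}|c_k+c_{k-1}|^2,\qquad\mathcal E(c)=P+\mu+\frac g2P^2 .
\]
We first show that $Q$ is positive when $\mathcal E$ is not too large. With $d_k=c_k+c_{k-1}$, so that $d_0=(1+\varepsilon)c_0$, we have the identity
\[
2Q=\sum_{k\ge0}|d_{k+1}-d_k|^2+P(1-\varepsilon^2).
\]
The triangle inequality then gives
\begin{equation}
2Q\ge\Big(\sqrt{\mu+P(1+\varepsilon)^2}-\sqrt\mu\Big)^2+P(1-\varepsilon^2).
\label{Qmu}
\end{equation}
For $P>0$ the right side is positive unless $\varepsilon>1$ and $\mu\ge P(\varepsilon+1)/(\varepsilon-1)$. In that case
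\[
g\mathcal E\ge\frac{\varepsilon^2}2+\frac{2\varepsilon^2}{\varepsilon-1}\ge\frac92+3\sqrt3 ,
\]
where the minimum is attained at $\varepsilon=\sqrt3$.

Fix $\mathcal E_0$ with $g\mathcal E_0<9/2+3\sqrt3$. There is then a $\kappa'>0$ such that
\begin{equation}
Q(c)\ge\kappa'|c_0|^2\quad\text{whenever }\mathcal E(c)\le\mathcal E_0 .
\label{coercive}
\end{equation}
Indeed, for $\varepsilon\le1/2$ Eq.~(\ref{Qmu}) gives $2Q\ge3P/4$. For $\varepsilon\ge1/2$ the allowed pairs $(P,\mu)$ form a compact set on which the right side of Eq.~(\ref{Qmu}) is continuous and positive.

We now bound $\mathcal E$ along the motion. The polynomials $e_k=f_k+f_{k-1}$, $k\ge0$, satisfy
\[
\int\frac{e_ke_l}{2-\lambda}\,d\nu=\frac2\pi\int_0^\pi\sin\big[(k+\tfrac12)\vartheta\big]\sin\big[(l+\tfrac12)\vartheta\big]d\vartheta ,
\]
which equals $\delta_{kl}$. For fixed $\delta>0$ the matrix $W_\delta=2+\delta-W$ is positive. By Eq.~(\ref{iso}), the vectors $W_\delta^{-1/2}e_k(W)\delta_x$ with $0\le k\le K$ have a Gram matrix of norm at most $1+o(1)$. Applying Bessel's inequality to $W_\delta^{1/2}\psi$ and adding the quartic term, we find
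\[
|b_0|^2+\sum_{k=1}^{K}|b_k+b_{k-1}|^2+\frac g2|b_0|^4\le2+\delta-h+o(1).
\]
For the cut off sequence $c_k=\theta_kb_k$ we have
\[
c_k+c_{k-1}=\theta_k(b_k+b_{k-1})+(\theta_{k-1}-\theta_k)b_{k-1},
\]
and the last term has norm $O(1/K)$. Equations~(\ref{energy}) and (\ref{frozen}) then give, for the times specified in Result 2(a),
\[
\mathcal E(c)\le2+g/2+\delta+O(1/K)+o(1).
\]

The condition $g(2+g/2)<9/2+3\sqrt3$ is precisely $g<g_1$. We may thus fix $\mathcal E_0>2+g/2$, and Eq.~(\ref{coercive}) applies for small $\delta$ and all large $K$. Together with Eq.~(\ref{virial}) it yields
\[
\kappa'\langle|\psi_x|^2\rangle_J\le5/K+2(K+1)/T+o(1).
\]
Choosing $K$ and then $T_0$ large proves Result 2(a).

\subsection{Selftrapped regime}

Here we use an energy barrier, as in Ref.~\cite{SW}, but we estimate the hopping energy through the resolvent instead of the matrix norm. Fix $0<r<1$ with $gr^3\le2$, and let $\psi$ be any normalized state with $|\psi_x|^2=1-r^2$.

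Let $S$ consist of $x$ and of the sites with $|\psi_y|^2\ge\delta$. It has at most $1+1/\delta$ elements. The restriction $\psi_S$ of $\psi$ to $S$ has squared norm $1-r^2+q$, with $0\le q\le r^2$. For $E=r+1/r$ the matrix $W+E$ is positive, so for any vector $\zeta$
\[
(\psi,(W+E)\psi)\ge2\,\mathrm{Re}(\zeta,\psi)-(\zeta,G_0\zeta).
\]
We take $\zeta=\psi_S/r$. By Eq.~(\ref{green}) the right side equals $\|\psi_S\|^2/r+o(1)$, and so $(\psi,W\psi)\ge-2r+q/r-o(1)$. Furthermore, $\sum_y|\psi_y|^4\le(1-r^2)^2+q^2+\delta$. The terms containing $q$ contribute $q/r-gq^2/2$ to $h$, and this is nonnegative because $gr^3\le2$. Since $\delta$ is arbitrary,
\begin{equation}
h(\psi)+\frac g2\ge\frac r2\big[gr(2-r^2)-4\big]-o(1).
\label{barrier}
\end{equation}

The function $r(2-r^2)$ increases up to $r^2=2/3$, where it equals $4/g_2$. For $g>g_2$ the bracket in Eq.~(\ref{barrier}) therefore changes sign at $r_-^2=1-P_-<2/3$, and there
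\[
gr_-^3=\frac{4r_-^2}{2-r_-^2}<2 .
\]
We choose $r$ slightly larger than $r_-$, so that $gr^3\le2$, $r^2<r_-^2+\eta$ and the bracket is positive. For the times specified in Result 2(b), Eqs.~(\ref{energy}) and (\ref{frozen}) give $h+g/2\le o(1)$. The occupation $|\psi_x|^2$ starts at one and is continuous, and by Eq.~(\ref{barrier}) it cannot take the value $1-r^2$. This proves Result 2(b).

\section{From the ring to the fully coupled lattice}

We can now follow the system as bonds are added at fixed nonlinearity. Let $|\chi|=a\sqrt N$, so that $g=a/\sqrt{p(1-p)}$ is smallest at $p=1/2$ and diverges at both ends. For $a<3\sqrt3/4$ the condition $g<g_c$ defines a window $p_-<p<p_+$, with
\begin{equation}
p_\pm=\frac12\left(1\pm\sqrt{1-\frac{16\chi^2}{27N}}\right).
\label{window}
\end{equation}
Inside this window every solution is delocalized on average, however long one waits. On either side of it every site carries a breather that holds more than $2/3$ of the probability. For $a>3\sqrt3/4$ the window is absent.

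The single site excitation escapes when $p(1-p)>a^2/g_1^2$, and it is selftrapped when $p(1-p)<2a^2/27$, on the time scales of Result 2. For $a>3\sqrt6/4$ it is therefore selftrapped at every $p$.

For $\chi>0$ the picture extends to the very ends of the range, where Eq.~(\ref{regime}) may fail. Let $P=|\psi_x|^2$, and let $\lambda_{min}$ be the lowest eigenvalue of $M$. Energy conservation in Eq.~(\ref{dnls}) and the bound $\sum_y|\psi_y|^4\le P^2+(1-P)^2$ give
\[
\chi P(1-P)\le-\lambda_{min}.
\]
Equations~(\ref{split}), (\ref{WX}) and (\ref{lhy}), multiplied through by $\sigma$, show that for any $B$ a typical network has $-\lambda_{min}\le3\sigma+O(\sqrt{\ln N})$. If $p\to0$ or $p\to1$ at $\chi=a\sqrt N$, then $\lambda_{min}/\chi\to0$, and by continuity $P(t)=1-o(1)$ for all times. For $0<a<3\sqrt3/4$ and $\chi>0$ we have thus established the sequence of localization, delocalization and relocalization between $B=0$ and $B=B_{max}$, for the infinite time average of the initial site occupation.

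For weaker nonlinearity, $\ln N\ll\chi^2\ll N$, the two thresholds in Eq.~(\ref{window}) lie approximately $2N\chi^2/27$ bonds away from the two ends. The localized zone next to the fully coupled lattice therefore widens with the nonlinearity, which is the trend reported in Ref.~\cite{PT}.

\section{Conclusions}

We determined the selftrapping threshold of the DNLS equation in large small world networks. The nonlinearity competes with the width $4\sqrt{Np(1-p)}$ of the band of nonuniform modes, not with the mean degree. This band is narrow both when few bonds are present and when few are missing, so a single mechanism accounts for the two localized regimes. Around each site the network acts as a chain with one nonlinear impurity, and a virial inequality for this chain turns the stationary bound state into a sharp limit on all motions. The result is the threshold $|\chi|=\frac{3\sqrt3}{2}\sqrt{Np(1-p)}$ and the exact maximal occupation $P_*$.

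For the particular initial condition on one site we have found the scaling of the threshold but not its exact constant, which we only bracket between $g_1$ and $g_2$. Two of the statements in Result 2 are limited to exponentially long times, after which the uniform mode might exchange energy with the rest of the lattice. All results are asymptotic in $N$, and we make no quantitative comparison with the simulations at $N=100$. The dilute regime $Np(1-p)\lesssim\ln N$, where degree fluctuations distinguish one site from another, remains open apart from the simple energy bound given above.

\end{document}
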